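\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}
\begin{document}
\title{Bosonized Lattice QCD with a Number of Fields\\
Sublinear in the Inverse Quark Mass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The number of fields needed to bosonize the quark determinant is discussed.
The best known ultralocal bosonic actions use of order
$m^{-1}\ln(V/\varepsilon)$ fields per site, where $m$ is the quark mass in
lattice units, $V$ the number of sites and $\varepsilon$ the relative error.
A real, ultralocal, unconstrained Gaussian action is constructed which needs
only $O(m^{-3/4}\ln^{1/4}(1/m)\,\ln(V/m\varepsilon))$ fields. For naive and
staggered quarks the error bound holds in every gauge field. The action
contains fixed sources, and it is proved that a local Gaussian action without
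sources cannot improve the power $m^{-1}$.
\end{abstract}

\section{Problems in bosonization of light quarks}

Integration over the quark fields of lattice QCD gives a determinant which
depends nonlocally on the gauge field. The hybrid Monte Carlo method
\cite{DKPR} accepts this nonlocality and solves the Dirac equation at every
step. Bosonization restores locality by means of $N$ commuting fields per site,
each with the spin and colour structure of a quark field. The storage and the
work per sweep are then proportional to $N$. The question is how large $N$ must
be to reproduce the determinant with relative error $\varepsilon$ on a lattice
of $V$ sites. We use lattice units throughout.

Slavnov treated the label of the bosonic fields as a fifth coordinate
\cite{AS1}. His unconstrained action \cite{AS2} lives on a chain of length
$L=Nb$ and gives the two-flavour determinant with corrections
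$O(b^2)+O(e^{-mL})$. Even if volume factors are ignored, these estimates call
for $N\sim m^{-1}\varepsilon^{-1/2}\ln(1/\varepsilon)$.

L\"uscher's multiboson method \cite{ML} uses a polynomial approximation to the
inverse of the squared Dirac operator. With Chebyshev polynomials it requires
\begin{equation}
N\sim m^{-1}\ln(V/\varepsilon).
\label{old}
\end{equation}
The method was extended to non-Hermitian operators and to other numbers of
flavours \cite{BF,IM}. Even-odd preconditioning, and ultraviolet filtering with
small Wilson loops \cite{UV}, reduce $N$ by numerical factors but leave the law
(\ref{old}) unchanged (see the review \cite{PF}).

A different route was taken by C\`e, Giusti and Schaefer \cite{CGS} and by
Giusti and Saccardi \cite{GS}. They divide out the determinants of overlapping
blocks and find that a few bosonic fields suffice for the remainder. Their
action contains inverses of block Dirac operators, so it is local only on the
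scale of a block. As far as I know, (\ref{old}) is still the best result for
ultralocal actions, those whose range is a fixed number of lattice spacings.

In this paper I construct an ultralocal action with
\begin{equation}
N=O\bigl(m^{-3/4}\ln^{1/4}(1/m)\,\ln(V/m\varepsilon)\bigr).
\label{new}
\end{equation}
The ratio of (\ref{new}) to (\ref{old}) tends to zero with $m$, uniformly in $V$
and $\varepsilon$. The action has two parts. Up to logarithms, the first uses
$1/(mR)$ fields and produces the quark determinant divided by a high power of
the determinants of boxes of side $R$. The second uses $R^3$ fields coupled to
fixed sources and cancels the box determinants. The power to be cancelled enters
through the strength of the sources, so it need not be matched by an equal
number of fields. The two costs balance at $R\sim m^{-1/4}$.

The idea of separating a short-range factor before introducing multibosons comes
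from \cite{UV,CGS,GS}, which are the closest earlier works. I also borrow several
standard devices: a quadratic partition of unity \cite{CFKS}, the
Peaceman--Rachford product of Cayley transforms \cite{PR}, nested dissection
\cite{AG}, and the evaluation of traces and log-determinants by probing vectors
\cite{TS,DE}. What is new is a gain by the factor $R$ which holds in an arbitrary
gauge field with ultralocal operators, and the representation of box determinants
by Gaussian fields with sources. Section 2 gives the action and the proof.
Section 3 shows that the sources are necessary.

\section{Bosonic effective action with sources}

Take a periodic four-dimensional lattice with sides $L_\mu\ge3$ and a quark field
with $\nu$ components per site. Let $Q$ be a Hermitian operator whose
$\nu\times\nu$ blocks $Q(x,y)$ vanish unless $x$ and $y$ coincide or are nearest
neighbours, normalized so that
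\begin{equation}
\|Q(x,x)\|\le8,\qquad \|Q(x,y)\|\le1\quad(x\ne y).
\label{norm}
\end{equation}
The error estimate will use the gap condition
\begin{equation}
Q^2\ge g^2,\qquad 0<g\le1/3.
\label{gap}
\end{equation}
For the naive quarks of \cite{AS2} one takes $Q=\gamma_5(\hat D+m)$, $m\le1/3$.
Then $Q^2=m^2+\hat D^*\hat D$, so (\ref{gap}) holds with $g=m$ in every gauge
field. The same is true for staggered quarks. For Wilson quarks (\ref{gap}) is
the spectral assumption made in \cite{ML}. Signs due to antiperiodic boundary
conditions may be included in $Q$.

We shall represent $|\det Q|^{2\alpha}$ for any $0<\alpha\le1$. Two flavours
correspond to $\alpha=1$. The action depends on positive integers $K$, $q$ and
$R=2^p$. Put
\begin{equation}
M=\frac{64}{R},\quad \sigma=\frac{gR}{200},\quad \tau=\frac{M}{24},\quad
u_*=\ln\Bigl(1+\frac1\tau\Bigr),\quad n=16\nu V,
\end{equation}
and assume
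\begin{equation}
8\le R\le8g^{-1/4},\qquad \sigma K\ge1.
\label{range}
\end{equation}
Note that $4\le e^{u_*}=1+3R/8\le R/2$.

\paragraph{Boxes.}
If $L_\mu\ge R$, divide the circle in direction $\mu$ into
$2\lceil L_\mu/R\rceil$ intervals with integer lengths between $R/4$ and $R/2$.
Let $\theta_\mu(x_\mu)$ be linear on each interval, alternately rising from $0$
to $\pi/2$ and falling back to $0$. If $L_\mu<R$, put $\theta_\mu=\pi/4$.
Introduce sixteen copies of the lattice, labelled by $s\in\{0,1\}^4$, and set
\begin{equation}
\chi^0_\mu=\sin\theta_\mu,\qquad \chi^1_\mu=\cos\theta_\mu,\qquad
\chi^s(x)=\prod_\mu\chi^{s_\mu}_\mu(x_\mu).
\end{equation}
Then $\chi(x)$ is a unit vector in $\mathbb R^{16}$, and for neighbouring sites
\begin{equation}
\chi(x)\cdot\chi(y)\ge\cos(2\pi/R)\ge1/\sqrt2.
\label{overlap}
\end{equation}
In copy $s$ delete the link $(x,x+\hat\mu)$ whenever $\chi_\mu^{s_\mu}(x_\mu)=0$.
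Each copy falls into disconnected boxes with at most $R$ sites along each side.
The boxes remain periodic in the directions with $L_\mu<R$.

Fields on the sixteen copies form a space of dimension $n$. Define a Hermitian
operator $H$ on this space, acting within each copy, by
\begin{equation}
H(x,x)=Q(x,x),\qquad H(x,y)=\frac{Q(x,y)}{\chi(x)\cdot\chi(y)}
\end{equation}
on the surviving links, and $H(x,y)=0$ otherwise. By (\ref{norm}) and
(\ref{overlap}), $\|H\|\le8+8\sqrt2<20$. The map
$(J\psi)^s(x)=\chi^s(x)\psi(x)$ is an isometry. The projector $P=JJ^*$ acts site
by site and does not depend on $Q$. The first part of the action uses
\begin{equation}
B=M+iH,\qquad D(z)=B-zB^*(2P-1).
\end{equation}

\paragraph{Cells.}
In each box use coordinates $\xi_\mu=0,1,\dots$ counted from a corner. For
$0\le l\le p$, a cell of level $l$ consists of the sites of one box with given
values of the four numbers $\lfloor\xi_\mu/2^l\rfloor$. Thus cells of level $0$
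are sites and cells of level $p$ are boxes. The level of a surviving link is the
least $l$ for which both its ends lie in one cell of level $l$.

For $1\le l\le p$, let $W_l$ be the part of $H$ on the links of level $l$, and
let $\Pi_l$ project onto the ends of these links. Then $W_l=\Pi_lW_l\Pi_l$ and
$\|W_l\|\le8\sqrt2<12$. Define
\begin{equation}
\Gamma_l=12\Pi_l-iW_l,\qquad
B_l(u)=B+\sum_{k>l}\Gamma_k+\tau(e^u-1)\Gamma_l .
\end{equation}
As $u$ goes from $0$ to $u_*$, the links of level $l$ are switched off and a mass
term is switched on at their ends. The operator $B_l(u)$ is block diagonal with
respect to the cells of level $l$. We have $B_p(0)=B$ and $B_l(u_*)=B_{l-1}(0)$
for $l>1$. The last operator of the chain, $B_0=B_1(u_*)$, contains no links.

For $j=0,\dots,q$ put
\begin{equation}
u_j=\frac{u_*}{2}\Bigl(1-\cos\frac{\pi j}{q}\Bigr),\qquad B_{lj}=B_l(u_j),\qquad
A_{lj}=\tfrac12(B_{lj}+B_{lj}^*).
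\end{equation}
The matrix $A_{lj}$ is diagonal and independent of $Q$, and $A_{lj}\ge M$.

\paragraph{Sources.}
Inside a cell of level $l$, a link of that level either crosses one of the
planes at which the cell is halved or closes a periodic direction. For each
direction the ends of these links lie in at most four hyperplanes, each with at
most $8^l$ sites. Hence in one cell the range of $\Pi_l$ is spanned by at most
\begin{equation}
n_l=16\nu\,8^l
\end{equation}
coordinate vectors. Number them in any order. For $1\le r\le n_l$, let
$\eta_{lr}$ be the sum of the vectors with number $r$ over all cells of level $l$
which have such a vector. The entries of $\eta_{lr}$ are zeros and ones, and do
not depend on $Q$.

\paragraph{The action.}
Let $\phi_k$ and $\varphi_{ljr}$ be complex bosonic fields on the sixteen copies.
The effective action, to be added to the gauge field action, is
\begin{align}
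S={}&\sum_{k=1}^K\|D(z_k)\phi_k\|^2 \notag\\
&+\sum_{l=1}^p\sum_{j=0}^q\sum_{r=1}^{n_l}
\Bigl[\bigl\|A_{lj}^{-1/2}(B_{lj}\varphi_{ljr}-h_{ljr})\bigr\|^2
-2\re(\eta_{lr},\varphi_{ljr})\Bigr]\notag\\
&-K_0\ln|\det B_0|^2 ,
\label{action}
\end{align}
where
\begin{gather}
h_{ljr}=\bigl(c_{lj}\tau e^{u_j}\Gamma_l-\tfrac12\bigr)\eta_{lr},\qquad
K_l=K+\alpha+(q+1)\sum_{k=l+1}^pn_k,\label{h}\\
c_{lj}=-K_lI_j(0)-n_l\sum_{j'=0}^qI_j(u_{j'}),\qquad
I_j(u)=\int_u^{u_*}\prod_{j'\ne j}\frac{t-u_{j'}}{u_j-u_{j'}}\,dt .
\label{c}
\end{gather}
The numbers $z_k$ are defined in (\ref{FR}) below. They satisfy $|z_k|<1$ and
depend only on $K$, $\sigma$ and $\alpha$. The last term of (\ref{action}) is a
sum over sites of functions of $Q(x,x)$. For naive, staggered and Wilson quarks
it is a constant.

Each squared norm in (\ref{action}) is a sum over sites of squares of
nearest-neighbour expressions of first degree in $Q$. The action therefore has
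the same range as that of \cite{ML}. It is real, and the fields are
unconstrained. The number of quark-like fields per site, counting all copies, is
\begin{equation}
N=16(K_0-\alpha)\le16K+300\,\nu(q+1)R^3,
\label{count}
\end{equation}
and there are $O(N)$ terms per site. In the language of \cite{AS2}, $N$ is the
number of layers in the fifth dimension.

\paragraph{The result.}
{\itshape The quadratic part of $S$ is positive definite for every $Q$ satisfying
(\ref{norm}). If (\ref{gap}) also holds, then
\begin{equation}
\int e^{-S}\,d\phi^*d\phi\,d\varphi^*d\varphi=Z_0\,|\det Q|^{2\alpha}e^{\delta},
\label{main}
\end{equation}
where $Z_0>0$ does not depend on $Q$, and
\begin{equation}
|\delta|\le4n\,e^{-2\sigma K}+16\,n\,p\,K_0R\,u_*^2\,2^{-q/u_*}.
\label{error}
\end{equation}
For any $0<\varepsilon<1/3$ the integers $R,K,q$ can be chosen, independently of
$Q$, so that $|\delta|\le\varepsilon$ and
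\begin{equation}
N\le C\,g^{-3/4}\ln^{1/4}(1/g)\,\ln\frac{V}{g\varepsilon},
\label{N}
\end{equation}
with a constant $C$ which depends only on $\nu$.}

\medskip
We prove this in five steps. Below, ``const'' denotes positive factors
independent of $Q$.

\paragraph{1. A unitary operator with a larger gap.}
We have
\begin{equation}
D(z)=B(1-z\Omega),\qquad \Omega=(M+iH)^{-1}(M-iH)(2P-1),
\label{Omega}
\end{equation}
and $\Omega$ is unitary. Hence $D(z)$ is invertible for $|z|<1$. The operators
$B_{lj}$ are invertible because $A_{lj}>0$. This proves the positivity of the
quadratic part of $S$.

For neighbours $x,y$ the block of $HJ$ is $\zeta_{xy}\otimes Q(x,y)$. Here
$\zeta_{xy}$ is the vector $\chi(y)/(\chi(x)\cdot\chi(y))$ with zeros inserted
for the copies in which the link is deleted. In those copies
$\chi^s(x)\chi^s(y)=0$, so $\chi(x)\cdot\zeta_{xy}=1$. It follows that
$J^*HJ=Q$, and that
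\begin{equation}
|\zeta_{xy}-\chi(x)|^2=|\zeta_{xy}|^2-1\le\tan^2(2\pi/R)\le(8/R)^2 .
\end{equation}
The operator $\Delta=(1-P)HJ=HJ-JQ$ has the blocks
$(\zeta_{xy}-\chi(x))\otimes Q(x,y)$ for neighbours, and no others. Summing over
the eight directions gives
\begin{equation}
\|\Delta\|\le64/R=M.
\label{Delta}
\end{equation}
The operator $D(1)=2M(1-P)+2iHP$ is block triangular with respect to $P$ and
$1-P$, with diagonal blocks $2iQ$ and $2M$. Therefore
\begin{equation}
|\det B|\,|\det(1-\Omega)|=\mathrm{const}\,|\det Q| .
\label{D1}
\end{equation}

We claim that under (\ref{gap}) every eigenvalue $e^{i\vartheta}$ of $\Omega$
satisfies
\begin{equation}
\sin^2(\vartheta/2)\ge\sigma^2 .
\label{amp}
\end{equation}
This is clear for $e^{i\vartheta}=-1$. Otherwise put $t=\tan(\vartheta/2)$ and
write the eigenvector as $Jv-iw$ with $Pw=0$. The eigenvalue equation
\[
(1-it)(M-iH)(Jv+iw)=(1+it)(M+iH)(Jv-iw)
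\]
reduces to $(H+tM)Jv=(M-tH)w$. Applying $1-P$ and $J^*$ we obtain
\begin{equation}
\Delta v=Mw-t(1-P)Hw,\qquad Qv=-t(Mv+\Delta^*w).
\label{two}
\end{equation}
Suppose that $|t|<g/(3M)=gR/192$. By (\ref{range}), $gR^2\le64$, so
$|t|\,\|H\|\le M/2$. The first equation and (\ref{Delta}) give $\|w\|\le2\|v\|$,
and in particular $v\ne0$. The second then gives
$\|Qv\|\le3M|t|\,\|v\|<g\|v\|$, contrary to (\ref{gap}). Hence $|t|\ge gR/192$.
Since $gR/192\le1/24$, this implies $|t|/\sqrt{1+t^2}\ge gR/200$, which is
(\ref{amp}).

\paragraph{2. Integration over $\phi$.}
We apply the Chebyshev approximation of \cite{ML} to $\Omega$. Let $T_{K+1}$ be
the Chebyshev polynomial, and for $\lambda\ge0$ put
\begin{equation}
\mathcal T(y)=T_{K+1}\Bigl(\frac{1+\sigma^2-2y}{1-\sigma^2}\Bigr),\qquad
f_\lambda(y)=\frac{1-\mathcal T(y)/\mathcal T(-\lambda)}{y+\lambda}.
\end{equation}
On $[\sigma^2,1]$ one has $|\mathcal T|\le1$. For $y<\sigma^2$ one has
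$\mathcal T>1$ and $\mathcal T'<0$. Also
$\mathcal T(0)\ge\frac12\bigl(\frac{1+\sigma}{1-\sigma}\bigr)^{K+1}
\ge\frac12e^{2\sigma K}$. So $f_\lambda$ is a polynomial of degree $K$, strictly
positive on $[0,1]$, and on $[\sigma^2,1]$ it approximates $1/(y+\lambda)$ with
relative error at most $2e^{-2\sigma K}$.

For $\alpha=1$ take $f=f_0$. For $\alpha<1$ take
\begin{equation}
f(y)=\frac{\sin\pi\alpha}{\pi}\int_0^\infty\lambda^{-\alpha}f_\lambda(y)\,d\lambda .
\end{equation}
The integral converges, because the coefficients of $f_\lambda$ are continuous in
$\lambda\ge0$ and are $O(1/\lambda)$ at infinity. With $1/(y+\lambda)$ in place of
$f_\lambda$ the right-hand side would be $y^{-\alpha}$. In both cases, therefore,
$f$ has degree at most $K$, is strictly positive on $[0,1]$, and satisfies
$|y^\alpha f(y)-1|\le2e^{-2\sigma K}<1/2$ on $[\sigma^2,1]$. Consequently
\begin{equation}
|\ln(y^\alpha f(y))|\le4e^{-2\sigma K},\qquad \sigma^2\le y\le1 .
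\label{approx}
\end{equation}
By the Fej\'er--Riesz theorem, a strictly positive trigonometric polynomial of
degree at most $K$ factorizes in the form
\begin{equation}
f\bigl(\sin^2(\vartheta/2)\bigr)
=\mathrm{const}\prod_{k=1}^K|1-z_ke^{i\vartheta}|^2,\qquad |z_k|<1 .
\label{FR}
\end{equation}
This defines the $z_k$.

Let $y_a=\sin^2(\vartheta_a/2)=\frac14|1-e^{i\vartheta_a}|^2$, where
$e^{i\vartheta_a}$ are the $n$ eigenvalues of $\Omega$. By (\ref{Omega}) and
(\ref{FR}), the integral over $\phi$ is proportional to
\[
\prod_k|\det D(z_k)|^{-2}=\mathrm{const}\,|\det B|^{-2K}\prod_af(y_a)^{-1}.
\]
Using (\ref{amp}), (\ref{approx}) and then (\ref{D1}), we find that it equals
\begin{equation}
\mathrm{const}\,\frac{|\det Q|^{2\alpha}}{|\det B|^{2(K+\alpha)}}\,e^{\delta_1},
\qquad |\delta_1|\le4n\,e^{-2\sigma K}.
\label{first}
\end{equation}
It remains to cancel the denominator.

\paragraph{3. Integration over $\varphi$.}
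Fix $l,j,r$, and write $X=B_{lj}$ and $A=A_{lj}$. The substitution
$\psi=X\varphi-h$ gives
\begin{multline}
\int\exp\bigl\{-\|A^{-1/2}(X\varphi-h)\|^2+2\re(\eta,\varphi)\bigr\}
d\varphi^*d\varphi\\
=\frac{\mathrm{const}}{|\det X|^2}
\exp\bigl\{2\re(\eta,X^{-1}h)+(\eta,X^{-1}A(X^*)^{-1}\eta)\bigr\}.
\end{multline}
Since $2A=X+X^*$, we have $2X^{-1}A(X^*)^{-1}=X^{-1}+(X^*)^{-1}$. The last term in
the exponent is thus $\re(\eta,X^{-1}\eta)$, and it cancels against the term
$-\frac12\eta$ in $h$. The exponent becomes
$2c_{lj}\tau e^{u_j}\re(\eta_{lr},X^{-1}\Gamma_l\eta_{lr})$.

The operator $X^{-1}\Gamma_l$ has no matrix elements between different cells of
level $l$, and $\Gamma_l=\Gamma_l\Pi_l$. By the definition of the sources,
\begin{equation}
\sum_r(\eta_{lr},X^{-1}\Gamma_l\eta_{lr})
=\Tr(\Pi_lX^{-1}\Gamma_l\Pi_l)=\Tr(X^{-1}\Gamma_l).
\end{equation}
For $0\le u\le u_*$ define
\begin{equation}
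F_l(u)=\ln|\det B_l(u)|^2,\qquad
G_l(u)=\tau e^u\Tr\bigl(B_l(u)^{-1}\Gamma_l\bigr),
\end{equation}
so that $F_l'=2\re G_l$. The integral over all the fields $\varphi$ is then
exactly
\begin{equation}
\mathrm{const}\,\exp\sum_{l=1}^p\sum_{j=0}^q
\bigl[c_{lj}F_l'(u_j)-n_lF_l(u_j)\bigr].
\label{second}
\end{equation}
The terms $n_lF_l(u_j)$ come from the determinants of the new fields themselves.
The coefficients (\ref{c}) are chosen so that the sources cancel these as well.

\paragraph{4. Interpolation.}
Let $u$ be complex with $|\im u|\le\pi/4$, and put $t=\tau(e^u-1)$. Then
$\re t-|\im t|\ge-\tau$, and the Hermitian part of $t\Gamma_l$ satisfies
\[
12\,(\re t)\,\Pi_l+(\im t)\,W_l\ge-12\tau=-M/2 .
\]
The Hermitian part of $B_l(u)$ is therefore at least $M/2$, and
$\|B_l(u)^{-1}\|\le2/M$. As $\|\Gamma_l\|\le24$, the function $G_l$ is analytic
in this strip, with $|G_l(u)|\le2n|e^u|$.

We use the following result (\cite{LT}, Theorem 8.2). Suppose a function is
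analytic and bounded by $\mathcal B$ inside the ellipse with foci $\pm1$ and sum
of semiaxes $\rho>1$. Then on $[-1,1]$ it differs from its polynomial interpolant
at the points $\cos(\pi j/q)$, $0\le j\le q$, by at most
$4\mathcal B\rho^{-q}/(\rho-1)$.

Map $[-1,1]$ linearly onto $[0,u_*]$ and take $\rho=1+1/u_*$. The ellipse lies in
the region $|\im u|\le1/2$, $\re u\le u_*+1/4$, where $|G_l|\le2nR$. Also
$\rho^{u_*}\ge2$, since $u_*\ge1$. The interpolation error for $G_l$ is thus at
most $8nRu_*2^{-q/u_*}$. Taking twice the real part and integrating from $u$ to
$u_*$, we obtain for $0\le u\le u_*$
\begin{equation}
\Bigl|F_l(u)-F_l(u_*)+\sum_jI_j(u)F_l'(u_j)\Bigr|\le\epsilon_q,\qquad
\epsilon_q=16nRu_*^2\,2^{-q/u_*}.
\end{equation}
Use this at $u=0$ with weight $K_l$, and at each node with weight $n_l$. The
weights add up to $K_{l-1}\le K_0$. By (\ref{c}), the result is
\begin{equation}
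\Bigl|\sum_j\bigl[c_{lj}F_l'(u_j)-n_lF_l(u_j)\bigr]
-\bigl[K_lF_l(0)-K_{l-1}F_l(u_*)\bigr]\Bigr|\le K_0\epsilon_q .
\end{equation}
In the sum over $l$ the second bracket telescopes to
\[
(K+\alpha)\ln|\det B|^2-K_0\ln|\det B_0|^2 .
\]
The last term of (\ref{action}) removes $\det B_0$. Together with that term,
(\ref{second}) therefore contributes
\begin{equation}
\mathrm{const}\,|\det B|^{2(K+\alpha)}e^{\delta_2},\qquad
|\delta_2|\le pK_0\epsilon_q .
\end{equation}
Multiplying by (\ref{first}) proves (\ref{main}) and (\ref{error}).

\paragraph{5. Choice of parameters.}
Put $\Lambda=\ln(V/g\varepsilon)>1$ and $R_0=(g\ln(1/g))^{-1/4}$, so that
$1\le R_0\le g^{-1/4}$. Let $R$ be the smallest power of two which is at least
$\max(8,R_0)$. Then $R_0\le R\le8R_0$. Take
\begin{equation}
K=\lceil\sigma^{-1}\ln(8n/\varepsilon)\rceil,\qquad
q=\lceil\kappa u_*\Lambda\rceil,\quad\kappa\ge1 .
\end{equation}
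Conditions (\ref{range}) hold, and the first term in (\ref{error}) is at most
$\varepsilon/2$. The second is at most $C'\kappa\,e^{c\Lambda}2^{-\kappa\Lambda}$,
where $c$ is an absolute constant and $C'$ depends only on $\nu$. A sufficiently
large $\kappa$, depending only on $\nu$, makes it smaller than
$e^{-\Lambda}\le\varepsilon/2$. Since $u_*\le\ln R$, (\ref{count}) gives
\begin{equation}
N\le C''\Lambda\Bigl(\frac1{gR}+R^3\ln R\Bigr).
\end{equation}
Both terms in parentheses are $O(g^{-3/4}\ln^{1/4}(1/g))$. This gives (\ref{N})
and completes the proof.

\medskip
Although the sources point in fixed colour directions, the integral (\ref{main})
is exactly gauge invariant. Indeed, steps 2 and 3 express it through determinants
and traces of covariant operators before any approximation is made. To make the
action itself invariant, replace $\eta_{lr}(x)$ by $\omega(x)\eta_{lr}(x)$, where
$\omega$ takes values in the gauge group and transforms by left multiplication.
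A gauge transformation removes $\omega$, so the integral does not depend on it.
One may either integrate over $\omega$ or fix $\omega=1$.

The saving in $N$ does not rely on exponentially large couplings. The Lagrange
polynomials in (\ref{c}) are bounded by $1+\frac2\pi\ln(q+1)$ (\cite{LT},
Theorem 15.2), so $c_{lj}=O(N\ln^2N)$.

For naive and staggered quarks the bound $|\delta|\le\varepsilon$ holds in all
gauge fields. The normalized distribution of the gauge field then differs from
the exact one by a factor between $e^{-2\varepsilon}$ and $e^{2\varepsilon}$, at
any gauge coupling. Further flavours are included by adding their actions.

\section{Bosonic actions without sources}

The actions of \cite{AS2,ML,BF,IM,UV} have the algebraic form
\begin{equation}
S'=(\phi,\mathcal M\phi)+\sum_xs_x ,
\label{hom}
\end{equation}
where $\phi$ collects all $N\ge1$ bosonic fields and the real terms $s_x$ do not
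contain $\phi$. Consider any such action with $\mathcal M$ positive definite and
with the following locality property. For a fixed integer $d\ge1$, the term $s_x$
and the rows of $\mathcal M$ at the site $x$ depend only on the blocks of $Q$
within distance $d$ of $x$. The entries of $\mathcal M$ are polynomials of degree
at most $d$ in the entries of $Q$. All coefficients may depend arbitrarily on
$x$, $g$, $\varepsilon$ and the lattice.

{\itshape Let $\nu\ge2$ and $L_\mu\ge4d+2$. If $S'$ satisfies (\ref{main}) with
$\alpha=1$ and $|\delta|\le\varepsilon<1/3$ for all $Q$ obeying (\ref{norm}) and
(\ref{gap}), then
\begin{equation}
N\ge c_0\,g^{-1}\ln\frac1{3\varepsilon},
\label{lower}
\end{equation}
where $c_0>0$ depends only on $d$ and $\nu$. If this accuracy is required only
for periodic naive quarks in $SU(3)$ gauge fields, (\ref{lower}) holds with $g=m$
and with $c_0/V$ in place of $c_0$.}

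To prove the first statement, take the boundary of a square of side $2d+1$. It is
a ring of $\ell=8d+4$ links. Let $Y$ be the Hermitian hopping matrix of this ring,
with amplitudes $e^{i\beta}$ and $e^{i\beta'}$ on two opposite links and $1$ on
the others. Put
\[
Q=\begin{pmatrix}g&Y\\Y&-g\end{pmatrix}
\]
on two of the $\nu$ components, and $Q=1$ on the rest. Conditions (\ref{norm})
and (\ref{gap}) hold. The eigenvalues of $Y$ on the ring are
$2\cos((\beta+\beta'+2\pi j)/\ell)$, and $\ell$ is divisible by four. Hence
$\det Q^2=E(\beta+\beta')$, where
\begin{equation}
E(\beta)\propto(\cosh\gamma-\cos\beta)^4,\qquad
\gamma=\ell\operatorname{arsinh}(g/2)\le\ell g/2 .
\end{equation}
No term $s_x$ depends on both angles, so $\sum_xs_x=s_1(\beta)+s_2(\beta')$. At
most $(2d+1)^4\nu N$ rows of $\mathcal M$ depend on $\beta$. Therefore
\begin{equation}
X_{\beta'}(\beta)=e^{s_2(\beta')}E(\beta+\beta')\det\mathcal M(\beta,\beta')
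\end{equation}
is a positive trigonometric polynomial in $\beta$ of degree at most $k=C_1N$,
with an integer $C_1=C_1(d,\nu)$.

By (\ref{main}), $X_{\beta'}(\beta)=\mathrm{const}\,e^{-s_1(\beta)-\delta}$ for
real angles. If $X_*$ is the maximum of $X_0$ on the real axis, it follows that
\begin{equation}
|X_{\beta'}(\beta)-X_0(\beta)|\le(e^{2\varepsilon}-1)X_*\le3\varepsilon X_* .
\end{equation}
On the lines $\im\beta=\pm\gamma$, a trigonometric polynomial of degree at most
$k$ is bounded by $e^{k\gamma}$ times its maximum modulus on the real axis. This
follows from the maximum principle applied to its products with
$e^{\pm ik\beta}$. Now $X_{\beta'}$ vanishes at $\beta=-\beta'\pm i\gamma$, so
\begin{equation}
|X_0(-\beta'\pm i\gamma)|\le3\varepsilon e^{k\gamma}X_*
\end{equation}
for every real $\beta'$. The maximum principle for the periodic function $X_0$ in
the strip $|\im\beta|\le\gamma$ gives $1\le3\varepsilon e^{k\gamma}$. This is
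(\ref{lower}).

For naive quarks, choose two layers of links in direction $1$, starting at
$x_1=0$ and at $x_1=2d+1$. Give them the values
$\operatorname{diag}(e^{i\beta},e^{-i\beta},1)$ and
$\operatorname{diag}(e^{i\beta'},e^{-i\beta'},1)$, and set all other links to
$1$. Then $\det Q^2$ is a trigonometric polynomial $E(\beta+\beta')$ of degree
$O(V/L_1)$. As a product over momenta, $E(\beta)$ contains the factor
$m^2+\sin^2(\beta/L_1)$, so it vanishes at $\pm i\gamma$ with
$\gamma=L_1\operatorname{arsinh}m\le L_1m$. The preceding argument applies with
$k=O(NV/L_1)$ and proves the second statement.

\medskip
Thus the power $m^{-1}$ cannot be improved within the class (\ref{hom}), while
the action (\ref{action}) lowers it to $m^{-3/4}$ up to logarithms. The gain is
asymptotic. The constants in Section 2 have not been optimized, and with them $N$
is far larger than in the standard method at the masses used in simulations. No
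simulation is reported here, and no claim is made about autocorrelation times.
Whether $3/4$ is the best exponent for actions with sources remains open.

\end{document}
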